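\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\lt}{\otimes^{\mathbf{L}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\begin{document}
\title[Rank two bundles with little cohomology]{Rank two bundles with little cohomology on threefold hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a general hypersurface of degree $d\geq 6$ in $\PP^4$, a normalized rank two bundle $E$ splits as soon as $\HH^1(E)=\HH^2(E(-1))=0$. We also show that $E$ extends to $\PP^4$ if $\HH^1_*(E)$ is annihilated by all forms of some degree $k\leq d/200$.
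\end{abstract}
\maketitle

\section{Introduction}

Mohan Kumar, Rao and Ravindra \cite{KRR} proved that a rank two bundle $E$ on a general hypersurface of degree $d\geq6$ in $\PP^4$ splits if it is \emph{arithmetically Cohen-Macaulay} (ACM), that is, if $\HH^1(E(j))=\HH^2(E(j))=0$ for all $j$. We show that two of these vanishings are enough. Call $E$ \emph{normalized} if $c_1(E)\in\{0,-1\}$.

\begin{mthm}
Let $X\subset\PP^4$ be a general hypersurface of degree $d\geq6$. A normalized rank two bundle $E$ on $X$ is a sum of line bundles if and only if
\[
\HH^1(X,E)=\HH^2(X,E(-1))=0.
\]
\end{mthm}

Here ``general'' refers to a non-empty Zariski open set that depends only on $d$.

The ACM hypothesis can also be weakened by letting $\HH^1_*(E)$ be non-zero in any degree but asking for a large annihilator. The Horrocks-Mumford bundle then rules out splitting, and we obtain a Noether-Lefschetz theorem instead. Let $\mm$ be the irrelevant ideal of $\PP^4$.

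\begin{thm}\label{extension}
Let $k\geq1$, let $X\subset\PP^4$ be a general hypersurface of degree $d\geq200k$, and let $E$ be a rank two bundle on $X$. Suppose that $\HH^1_*(E)$ is annihilated by $\mm^{d-1}$ and by a regular sequence of three forms of degree $k$ on $\PP^4$. Then $E$ is the restriction of a vector bundle on $\PP^4$. In particular, this holds if $\mm^k\HH^1_*(E)=0$.
\end{thm}

\begin{cor}\label{length}
Let $X\subset\PP^4$ be general of degree $d\geq80000$. Among the rank two bundles on $X$ that are not restrictions of bundles on $\PP^4$, the minimum of $\sum_jh^1(E(j))$ is exactly $d$.
\end{cor}

The theorem of \cite{KRR} was first proved for sextics by Chiantini and Madonna \cite{CM}. Ravindra \cite{Rav} approached it through Griffiths' infinitesimal invariant, and ACM bundles of rank three are studied in \cite{RT}. The closest result we know without an ACM hypothesis is due to Lopez, Ravindra and Raychaudhury \cite{LRR}. On a very general $X$ of degree $d\geq6$, they show that a globally generated, $(d-c_1-1)$-regular bundle of any rank is trivial. For rank two and $c_1\geq3$, Corollary \ref{regular} below removes the assumption of global generation. The model for the Main Theorem is the criterion of Chiantini and Valabrega \cite{CV}, by which a normalized rank two bundle on $\PP^3$ splits if $\HH^1(E(-1))=0$. Its analogues for smooth threefolds in \cite{Mad,BVV} need numerical conditions on $c_2$ or on the first twist that has a section.

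From \cite{Helv} we take the idea that, on a general $X$, all forms of degree $d$ annihilate a certain obstruction class. The main step here lifts that class to a derived tensor product on $\PP^4$, where regularity arguments apply. We do not use the theorem of \cite{KRR}, so it receives a new proof.

The examples in Section \ref{examples} show that the two twists in the Main Theorem cannot be lowered together by two, and that the exponent $d-1$ in Theorem \ref{extension} is optimal. We do not know whether the twists can be lowered together by one, or whether $\HH^1(E)=0$ alone suffices. We make no claim that the constant $200$ is optimal, and we do not know whether the three forms are needed.

\section{The obstruction class}

The ground field $\Bbbk$ is algebraically closed and has characteristic zero. Let $\PP=\PP^4$, with coordinate ring $S$, and let $\iota:X=\{f=0\}\hookrightarrow\PP$ be smooth of degree $d\geq6$. Then $\operatorname{Pic}X=\mathbb Z$ and $\HH^1_*(\OO_X)=\HH^2_*(\OO_X)=0$. Forms of degree less than $d$ on $X$ lift uniquely to $S$, so \emph{an identity of degree less than $d$ that holds on $X$ holds on $\PP$}. Sheaves on $X$ are also viewed as sheaves on $\PP$, and $\lt$ is always taken over $\OO=\OO_\PP$.

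Throughout, $E$ is a normalized rank two bundle on $X$ and $e=c_1(E)$. We write $\pr{s}{s'}=s\wedge s'$, and $G\cong S^2E(-e)$ is the bundle of traceless endomorphisms. Let $b$ be the least integer with $\HH^0(E(b))\neq0$. A non-zero section $s_1$ of $E(b)$ gives
\begin{equation}\label{serre}
0\to\OO_X(-b)\to E\to I_C(b+e)\to0.
\end{equation}
If $E$ is not split, then $C$ is a non-empty local complete intersection curve with $\omega_C=\OO_C(d-5+2b+e)$.

We recall some standard facts (see \cite{HT,AC}). For any bundle $F$ on $X$ there is a triangle
\[
F(-d)[1]\to\mathbf L\iota^*\iota_*F\to F\xrightarrow{\ \eta_F\ }F(-d)[2].
\]
Up to sign, $\eta_F\in\HH^2(\End(F)(-d))$ is the product of the Atiyah class of $F$ with the class $\kappa\in\HH^1(T_X(-d))$ of the normal bundle sequence. It satisfies the Leibniz rule, and it vanishes if $F$ is restricted from $\PP$. For $g\in S_d$, the class $g\eta_F$ is the obstruction to deforming $F$ to $\{f+\epsilon g=0\}$.

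The partial derivatives of $f$ annihilate $\kappa$, and hence $\eta_F$. Also, $\eta_F$ acts by zero on the cohomology of $F$, because the unit of adjunction splits the triangle after applying $\iota_*$.

Put $\eta=\eta_E$. It lies in $\HH^2(G(-d))$, since $\HH^2_*(\OO_X)=0$. Put
\[
T=E\lt E^\vee=E\lt E(-e).
\]
For a vector bundle $V$ on $\PP$, the triangle and the projection formula give exact sequences
\begin{equation}\label{les}
\BH^i(T\otimes V)\to\HH^i(\End(E)\otimes V)\xrightarrow{\ \eta\ }\HH^{i+2}(\End(E)\otimes V(-d)).
\end{equation}

The linear resolution of $\mm^d$ gives exact sequences of bundles
\begin{equation}\label{kernel}
0\to K\to S_d\otimes\OO\to\OO(d)\to0,\qquad 0\to K'\to\OO(-1)^{N}\to K\to0,
\end{equation}
in which $K$ is $1$-regular and $K'$ is $2$-regular.

The first lemma lists all that we require of a general hypersurface. Its last part is a variant of the method of Clemens, Ein and Voisin \cite{Voi}.

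\begin{lemma}\label{general}
A general $X$ of degree $d\geq6$ has the following properties.
\begin{enumerate}
\item $S_d\,\eta=0$ for every $E$ that has a globally generated twist with $c_1\leq24d$.
\item $X$ contains no line, conic or rational normal quartic.
\item No curve on $X$ lies in a complete intersection curve in $\PP$ of type $(d_1,d_2,d_3)$ with $d_1+d_2+d_3\leq d-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal H\to S_d$ be a morphism of finite type. Partition $\mathcal H_{\rm red}$ into smooth varieties and apply generic smoothness. Over a dense open subset of $S_d$, the tangent map is then surjective at every point of $\mathcal H$.

A globally generated rank two bundle on a threefold is generated by five sections. For (1), take $\mathcal H$ to parametrize smooth $X$ together with a morphism to $\operatorname{Gr}(2,5)$ that pulls $\OO(1)$ back to $\OO_X(c)$ with $c\leq24d$. Then $E$ deforms in every direction $g\in S_d$, so $g\eta=0$.

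The curves in (2) depend on $6$, $11$ and $21$ parameters. They impose $d+1$, $2d+1$ and $4d+1$ conditions on $f$, which proves (2).

For (3), let $\mathcal H$ parametrize smooth $X$ together with an integral curve $\Gamma\subset X$ of degree at most $d^3$. For general $X$ and any such $\Gamma$, we get a linear map $\nu:S_d\to\HH^0(N_{\Gamma/\PP})$ with $\nu_g(f)=g|_\Gamma$. The forms $x_i\partial_jf$ are linearly independent, so we may choose $\nu$ to send them to the images of the vector fields $x_i\partial_j$. Then $S_d\otimes\OO\to N_{\Gamma/\PP}$ is surjective on the smooth locus of $\Gamma$, and so is the induced map $K\to N_{\Gamma/X}$.

As $K(1)$ is globally generated, $N_{\Gamma/X}(1)=\sExt^1_X(\OO_\Gamma,\OO_\Gamma)(1)$ has two generically independent sections. On the smooth locus their Yoneda product is their wedge product. It is therefore a non-zero section of
\[
\sExt^2_X(\OO_\Gamma,\OO_\Gamma)(2)=\omega_\Gamma(7-d),
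\]
where we use that $\OO_\Gamma$ has projective dimension two on $X$. If $\Gamma$ lies in a complete intersection $Z$ of type $(d_1,d_2,d_3)$, then $\omega_\Gamma\subset\OO_Z(\sum d_i-5)$. Since $\OO_Z$ has no sections of negative degree, $\sum d_i\geq d-2$.
\end{proof}

The next lemma is the main step. The bound $d\geq6$ enters through the regularity of $K$, much as it does in the Green-Voisin theorem \cite{Green}.

\begin{lemma}\label{lift}
Assume $S_d\,\eta=0$.
\begin{enumerate}
\item Let $V$ be a bundle on $\PP$ such that $V^\vee$ is $(d-5)$-regular. Then every class in $\HH^1(G\otimes V)$ lifts to $\BH^1(T\otimes V)$.
\item The class $\eta$ lifts to a class $\phi\in\BH^2(T(-d))$ with $S_d\,\phi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in\HH^1(G\otimes V)$. The obstruction class of $\End(E)\otimes V$ is $\operatorname{ad}(\eta)\otimes1$, and it acts by zero on cohomology. Thus $[\eta,\xi]=0$, where the bracket denotes cup product followed by the commutator. Traceless $2\times2$ matrices satisfy $2\alpha\beta=[\alpha,\beta]+\tr(\alpha\beta)\,\mathrm{id}$. Therefore
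\[
2\eta\xi=\tr(\eta\xi)\,\mathrm{id},\qquad\tr(\eta\xi)\in\HH^3(X,V(-d))=\HH^0(X,V^\vee(2d-5))^*.
\]
Since $S_d\,\eta=0$, this functional vanishes on $S_d\cdot\HH^0(X,V^\vee(d-5))$. By regularity, both maps
\[
S_d\otimes\HH^0(\PP,V^\vee(d-5))\to\HH^0(\PP,V^\vee(2d-5))\to\HH^0(X,V^\vee(2d-5))
\]
are onto. So $\eta\xi=0$, and (1) follows from \eqref{les}.

Let $\partial$ be the connecting map of $0\to\OO(-d)\to S_d^*\otimes\OO\to K^\vee\to0$. Its image consists exactly of the classes annihilated by $S_d$. Hence
\begin{equation}\label{xi}
\eta=\partial\xi\quad\text{for some }\xi\in\HH^1(G\otimes K^\vee).
\end{equation}
As $K$ is $1$-regular and $d\geq6$, part (1) lifts $\xi$ to $\tilde\xi\in\BH^1(T\otimes K^\vee)$. Take $\phi=\partial\tilde\xi$.
\end{proof}

Call a bounded complex $A$ of coherent sheaves on $\PP$ \emph{coregular} if $\BH^i(A(1-i))=0$ for all $i\leq2$. Part (2) below is a version for complexes of a bound of Eisenbud and Schreyer \cite{ES}.

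\begin{lemma}\label{coreg}
Let $A$ and $A'$ be coregular, and let $B$ be a bounded complex.
\begin{enumerate}
\item $\BH^i(A(j))=0$ if $i\leq2$ and $i+j\leq1$.
\item $\BH^i(A\lt A'(j))=0$ if $i\leq1$ and $i+j\leq3$.
\item Suppose that $\BH^i(B(j))=0$ whenever $i\leq1$ and $i+j\leq2$. Then no non-zero class in $\BH^2(B(-d))$ is annihilated by $S_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Koszul complex on the variables, $\BH^i(B(j))\to\BH^i(B(j+1))^5$ is injective if $\BH^{i-q}(B(j+1+q))=0$ for $1\leq q\leq4$. Taking $B=A$, we get (1) by descending induction on $i+j$. In (3) the map is injective for $i=2$ and all $j\leq-1$, which proves the claim.

For (2), tensor $A(j+1)\boxtimes A'(-1)$ with Beilinson's resolution of the diagonal. It suffices to show that
\[
\BH^\alpha(A(j+1-p))\otimes\BH^\beta(A'\otimes\Omega^p_\PP(p-1))=0
\]
for $0\leq p\leq4$ and $\alpha+\beta=i+p$. The bundle $\Omega^p_\PP(p-1)$ has a right resolution whose $q$-th term, for $q\geq0$, is a sum of copies of $\OO(q-1)$. So (1) kills the second factor if $\beta\leq2$. If $\beta\geq3$, then $\alpha\leq2$ and $\alpha+j+1-p\leq i+j-2\leq1$, so (1) kills the first factor.
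\end{proof}

\section{Special cases}

In this section and the next, $X$ is as in Lemma \ref{general}, and we suppose that $E$ is not split and satisfies
\begin{equation}\label{hyp}
\HH^1(E)=\HH^2(E(-1))=0.
\end{equation}
If $b\geq2$, then $E$ is coregular. The cases $b\leq1$ need some preparation.

Let $L_0=\bigoplus\OO(-b_i)\to E$ be given by the minimal generators of $\HH^0_*(E)$ of degrees $b_i\leq1$. Let $r$ be the dimension of the kernel of $\HH^0(L_0(2))\to\HH^0(E(2))$. This kernel defines a map $\OO(-2)^r\to L_0$. Call its cokernel $L$, so that we have a map $L\to E$.

\begin{lemma}\label{low}
We have $b\geq4-d$. If $r>0$, then $e=0$ and $b=1$.
\end{lemma}

\begin{proof}
By \eqref{serre} and Serre duality, $\HH^1(I_C(d-4+b))\cong\HH^2(E(-1))^*=0$. On the other hand,
\[
\chi(\OO_C(d-4+b))=\tfrac12(d-3-e)\deg C>0.
\]
Hence $\HH^0(\OO_X(d-4+b))\neq0$, which is the first claim.

For the second, we show that $b+e\leq0$ implies $r=0$. Suppose first that $h^0(I_C(b+e+1))\leq1$. Then \eqref{serre} shows that $L_0$ has rank at most two and that $L_0|_X\to E$ is injective. As $2-b<d$, we get $r=0$.

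Otherwise $b+e=0$ and $C$ lies in a plane. Since $\omega_C=\OO_C(d-5+b)$, it is a plane curve of degree $d-2+b$, where $b\in\{0,1\}$. The residual curve in the plane section of $X$ has degree one or two, contrary to Lemma \ref{general}(2).
\end{proof}

For the rest of this section assume $r>0$, and put $W=\HH^0(E(1))$. Any non-zero element of $W$ can serve as $s_1$ in \eqref{serre}. Therefore
\begin{equation}\label{wedge}
\pr{s}{s'}\neq0\quad\text{for linearly independent }s,s'\in W.
\end{equation}
The following argument is modelled on the proof of Barth's restriction theorem \cite{Barth}.

\begin{lemma}\label{barth}
If $r>0$, then $\HH^1(E(-1))=\HH^2(E(-2))=0$.
\end{lemma}

\begin{proof}
Let $i\in\{1,2\}$ and $h\in\HH^i(E(-i))$. By \eqref{hyp} and the Koszul sequence
\begin{equation}\label{koszul}
0\to\Omega^i_\PP(i)\to\wedge^iS_1\otimes\OO\to\cdots\to S_1\otimes\OO(i-1)\to\OO(i)\to0,
\end{equation}
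some map $\psi:\Omega^i_\PP(i)\to E$ sends a generator of $\HH^i(\Omega^i_\PP)$ to $h$.

For a linear subspace $\Pi\subset\PP$, let $\Pi^\perp\subset S_1$ be its space of linear equations. If $\Pi$ has codimension $i$, a generator $\sigma_\Pi$ of $\wedge^i\Pi^\perp$ is a section of $\Omega^i_\PP(i)|_\Pi$. The Koszul resolution of $\OO_\Pi$ gives a map $\HH^0(\Omega^i_\PP(i)|_\Pi)\to\HH^i(\Omega^i_\PP)$, which is injective by Bott's formula. This resolution stays exact after tensoring with $E$, because $X$ contains no plane. By naturality, $h=0$ if $\psi(\sigma_\Pi)\in\HH^0(E|_{\Pi\cap X})$ vanishes for a single $\Pi$.

The bundle $\Omega^i_\PP(i)$ has a presentation with generators of degree one and relations of degree two. On these generators, the skew form $\Psi=\pr{\psi(\cdot)}{\psi(\cdot)}$ is a matrix of quadrics. On $X$ this matrix kills the relations, and its $4\times4$ Pfaffians vanish. These are identities of degree at most four. So $\Psi$ extends to an $\OO$-valued skew form on $\Omega^i_\PP(i)$ of rank at most two. If $\Psi=0$, then $\psi$ factors through $\OO_X(-1)$ by \eqref{wedge}, and $h=0$. Assume now that $\Psi\neq0$.

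For a line $\ell$, the space $U_\ell=\wedge^i\ell^\perp$ is a three-dimensional space of sections of $\Omega^i_\PP(i)|_\ell$, and $\Psi$ is constant on it. Choose a point $x$ with $\Psi_x\neq0$. The $\operatorname{GL}(x^\perp)$-module $\wedge^2(\wedge^ix^\perp)$ is irreducible, so it is spanned by the subspaces $\wedge^2U_\ell$ with $x\in\ell$. Hence $\Psi|_{U_\ell}\neq0$ for some $\ell$. Every element of $U_\ell$ is decomposable, so the radical of $\Psi|_{U_\ell}$ is spanned by $\sigma_\Pi$ for some $\Pi\supset\ell$. Since $\Psi$ has rank at most two, $\sigma_\Pi$ lies in the radical of $\Psi$ at every point of $\ell$.

Let $\ell'\subset\Pi$ be a general line meeting $\ell$. Then $\Psi|_{U_{\ell'}}\neq0$, and evaluating at $\ell\cap\ell'$ shows that $\sigma_\Pi$ spans its radical. So $\sigma_\Pi$ lies in the radical of $\Psi$ along $\ell'$, and therefore on all of $\Pi$.

At the points of $X$ where $\Psi\neq0$, the map $\psi$ is surjective. Hence $\psi(\sigma_\Pi)$ vanishes on an open subscheme of $\Pi\cap X$ containing $\ell\cap X$. Every component of the hypersurface $\Pi\cap X\subset\Pi$ meets $\ell$, and there are no embedded components. Thus $\psi(\sigma_\Pi)=0$.
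\end{proof}

\begin{lemma}\label{steiner}
If $r>0$, then $\OO(-2)^r\to L_0$ is injective on every fibre, and $\HH^3(L(-d-2))=0$.
\end{lemma}

\begin{proof}
Write a non-zero linear relation as $\sum_{i=1}^ql_iw_i=0$, with the $l_i\in S_1$ independent and the $w_i\in W$ independent. We claim that $f\in(l_1,\dots,l_q)$.

Let $L'$ be the cokernel of $(l_i):\OO(-2)\to\OO(-1)^q$. The module $\HH^3_*(L')$ is a graded dual of $S/(l_1,\dots,l_q)$, with one-dimensional socle $\HH^3(L'(-3))$. The Euler sequence gives maps
\[
\Omega^3_\PP(3)=T_\PP(-2)\to L'\to E
\]
with non-zero composite, and the first takes $\HH^3(\Omega^3_\PP)$ onto this socle. By \eqref{koszul} with $i=3$, Lemma \ref{barth} and $\HH^0(E)=0$, the map $\Hom(\Omega^3_\PP(3),E)\to\HH^3(E(-3))$ is injective. So $\HH^3_*(L')\to\HH^3_*(E)$ is injective on the socle, hence injective. Thus $f$ annihilates $\HH^3_*(L')$, proving the claim.

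As $X$ contains no line, $q\geq4$. Suppose $q=4$. The skew matrix of quadrics $(\pr{w_i}{w_j})$ is non-zero and kills the vector $l=(l_i)$ over $S$. By exactness of the Koszul complex on $l$, its entries are the signed complementary $2\times2$ minors of a matrix with rows $l$ and $m$. Here $m$ is a vector of linear forms, not proportional to $l$. The skew matrix then kills $m$ as well, so $\sum m_iw_i=0$.

Apply the claim to each relation in the pencil spanned by $l$ and $m$. Its four coefficients must be independent, and they vanish at a point of $X$. The resulting map $\PP^1\to X$ is given by an exact sequence
\[
0\to\OO_{\PP^1}(-1)^4\to S_1\otimes\OO_{\PP^1}\to\OO_{\PP^1}(4)\to0.
\]
Its image is a rational normal quartic, contrary to Lemma \ref{general}(2). So $q=5$ for every relation, which is the first assertion.

Let $n=\dim W$. By \eqref{wedge}, the kernel of $\wedge^2W\to S_2$ meets the $(2n-3)$-dimensional cone of decomposable vectors only in zero. Hence $2n-3\leq15$, and $n\leq9$. The bundle $L(1)$ has rank $n-r$ and $c_4=\binom{r+3}{4}\neq0$. Therefore $r\leq n-4\leq5$.

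Finally, $L^\vee(-2)$ is the kernel of a surjection $\OO(-1)^n\to\OO^r$. The Buchsbaum-Rim complex gives it a left resolution whose $p$-th term, for $p\geq0$, is a sum of copies of $\OO(-r-1-p)$. So $\HH^1(L^\vee(j-2))=0$ for $j\geq r$. Take $j=d-1\geq5$ and apply Serre duality.
\end{proof}

\section{Proof of main theorem}

Split bundles satisfy \eqref{hyp}. For the converse, keep $E$ and $L$ as in the previous section, with $r$ arbitrary. We derive a contradiction.

By Lemma \ref{steiner}, the sequence $0\to\OO(-2)^r\to L_0\to L\to0$ is exact. Hence
\[
\HH^1_*(L)=\HH^2_*(L)=\HH^3(L(-1))=0.
\]
By construction, $\HH^0(L(j))\to\HH^0(E(j))$ is surjective for $j=1$ and injective for $j=2$. Together with \eqref{hyp}, this shows that the cone $A$ of $L\to E$ is coregular.

Lemma \ref{coreg}(1) now gives $\HH^1(E(j))=\HH^2(E(j-1))=0$ for all $j\leq0$. Since $b\geq4-d$, Serre duality shows that $E^\vee(2d)$ is $0$-regular, hence globally generated. By Lemma \ref{general}(1), $S_d\,\eta=0$. Let $\phi$ be the class given by Lemma \ref{lift}(2).

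\subsection*{Case $r=0$}
Here $L$ is a sum of line bundles, possibly zero. Consider the maps
\begin{equation}\label{two}
T=E\lt E(-e)\to E\lt A(-e)\to A\lt A(-e),
\end{equation}
whose fibres are $E\otimes L(-e)$ and $L\otimes A(-e)$. By Lemma \ref{coreg}(2) and (3), $\phi$ maps to zero in $\BH^2(A\lt A(-e-d))$. After twisting by $-d$, the second cohomology groups of the two fibres are sums of groups $\HH^2(E(j))$ and $\BH^2(A(j))$ with $j=-b_i-e-d\leq-3$. These vanish. So $\phi=0$, and hence $\eta=0$.

By \eqref{les}, the identity of $E$ now lifts to a class $\theta\in\BH^0(T)$. By Lemma \ref{coreg}(2), $\BH^0(A\lt A(-e))=0$. So the image of $\theta$ in the middle term of \eqref{two} comes from $\BH^0(L\otimes A(-e))$. That group is a quotient of $\HH^0(L\otimes E(-e))$, since $\HH^1_*(L\otimes L)=0$. It follows that $\theta$ is a sum of classes coming from $\HH^0(L\otimes E(-e))$ and $\HH^0(E\otimes L(-e))$.

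The identity is thus a sum of tensors $s\otimes s'$ of homogeneous global sections. Taking the trace, some $\pr{s}{s'}$ is a non-zero constant. Then $s$ and $s'$ split $E$, a contradiction.

\subsection*{Case $r>0$}
Now $e=0$ and $b=1$ by Lemma \ref{low}, so $L(-1)$ is coregular. The cone $B$ of $L\otimes L\to T$ is an iterated extension of $A\otimes L$, $L\otimes A$ and $A\lt A$. By Lemma \ref{coreg}(2), it satisfies the hypothesis of Lemma \ref{coreg}(3). So $\phi$ maps to zero in $\BH^2(B(-d))$ and comes from $\HH^2(L\otimes L(-d))$. The resolution of $L$ embeds this group in $\HH^3(L(-d-2))^r$, which is zero by Lemma \ref{steiner}.

Thus $\eta=0$ again, and the identity of $E$ lifts to $\BH^0(T)$. But $E(-1)$ is coregular by Lemma \ref{barth}, so $\BH^0(T)=0$ by Lemma \ref{coreg}(2). This contradiction proves the Main Theorem. \qed

\begin{cor}\label{regular}
On a general $X$ of degree $d\geq6$, a $0$-regular rank two bundle $F$ has $c_1(F)\geq2d-4$.
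\end{cor}

\begin{proof}
If not, we may twist upwards and assume $c_1(F)\in\{2d-6,2d-5\}$. Then $F^\vee(d-3)$ is normalized, and it satisfies \eqref{hyp} by Serre duality. So $F$ splits. But $\OO_X(j)$ is $0$-regular only for $j\geq d-1$.
\end{proof}

\section{Extending bundles to $\PP^4$}

We turn to Theorem \ref{extension}. Let $X$ be as in Lemma \ref{general}, and let $u_1,u_2,u_3$ be the given forms of degree $k$. We may assume that $E$ is normalized and not split. The plan is to generate $E$ by sections of degree so small that the identities among them hold on $\PP$.

For $t\in\frac e2+\mathbb Z$, put $E_t=E(t-\frac e2)$ and $M_t=\HH^0(E_t)$. Then $\det E_t=\OO_X(2t)$, and $\pr{M_t}{M_{t'}}$ consists of forms of degree $t+t'$. The least $t$ with $M_t\neq0$ is $a=b+\frac e2$. Let $J\subset S/(f)$ be the ideal spanned by all the $\pr{s}{s'}$. We use two observations.
\begin{itemize}
\item[(a)] $M_{j-a}$ generates $E_{j-a}$ outside the zero locus of $J_j$. Indeed, only sections of degree at most $j-a$ contribute to $J_j$.
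\item[(b)] If $j<-2a$, then $J_j$ vanishes on $C$. Indeed, in each $\pr{s}{s'}$ of degree $j$, one section has degree less than $-a$ and is a multiple of $s_1$ by \eqref{serre}.
\end{itemize}

\begin{lemma}\label{approx}
Let $u$ be a form that annihilates $\HH^1_*(E)$.
\begin{enumerate}
\item If $g$ is a form with $g\eta=0$, then $u^3g\in J$.
\item We have $S_d\,\eta=0$ and $u^4\HH^1(G(1))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Serre duality, $u$ also annihilates $\HH^2_*(E)$. The $S$-module $\HH^0_*(E)$ has depth at least two. Sheafify its minimal resolution to get
\[
0\to P_3\to P_2\to P_1\to P_0\to E\to0.
\]
The kernel $V$ of $P_0\to E$ is a bundle on $\PP$, with $\HH^{i+1}_*(V)=\HH^i_*(E)$ for $i=1,2$. By duality, $u$ annihilates $\Ext^1_*(V,P_2)$ and $\Ext^2_*(V,P_3)$. So $u^2$ annihilates the class of the extension $0\to P_2/P_3\to P_1\to V\to0$. This means that multiplication by $u^2$ on $V$ factors through a twist of $P_1$. Hence $u^3$ annihilates $\HH^i_*(V\otimes E^\vee)$ for $i=1,2$.

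The triangle $V\otimes E^\vee\to P_0\otimes E^\vee\to T$ now shows that $u^4\BH^1_*(T)=0$ and that $u^3\BH^0_*(T)$ lies in the image of $\HH^0_*(P_0\otimes E^\vee)$. If $g\eta=0$, then $g\cdot\mathrm{id}$ lifts to $\BH^0_*(T)$ by \eqref{les}. So $u^3g\cdot\mathrm{id}$ is a sum of tensors $s\otimes s'$, and taking the trace proves (1).

The partial derivatives of $f$ generate an ideal containing $S_{5d}$, so $S_{5d}\,\eta=0$. Apply (1) with $g\in S_{5d}$ and with all forms of degree $d$ in place of $u$. We find that $J_{8d}$ has no zeros on $X$. By (b), $a\geq-4d$. By (a), $E_{8d-a}$ is globally generated, and its first Chern class is at most $24d$. Lemma \ref{general}(1) gives $S_d\,\eta=0$. By Lemma \ref{lift}(1), every class in $\HH^1(G(1))$ lifts to $\BH^1(T(1))$, so it is annihilated by $u^4$.
\end{proof}

\begin{lemma}\label{codim}
Put $D=23k+4$. Then $a\geq-4k$, and the zero locus of $J_D$ on $X$ has dimension at most one.
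\end{lemma}

\begin{proof}
Let $u$ be one of the $u_i$, and put $t=4k+2$. Define $G'\subset G$ by letting $G'(t)$ be the subsheaf generated by $\HH^0(G(t))$. Take $\xi$ as in \eqref{xi}, and use the dual of the second sequence in \eqref{kernel}. By Lemma \ref{approx}(2), $u^4\xi$ maps to zero in $\HH^1(G(4k+1))^N$. So it is the coboundary of a homomorphism $K'\to G(4k)$. This factors through $G'(4k)$, because $K'(2)$ is globally generated. The duals of the sequences \eqref{kernel} stay exact after tensoring with $G'$. Therefore
\begin{equation}\label{comes}
u^4\eta\in\operatorname{Im}\bigl(\HH^2_*(G')\to\HH^2_*(G)\bigr).
\end{equation}

From \eqref{serre} we have exact sequences
\begin{equation}\label{filt}
\begin{gathered}
0\to E_{-a}\to G\to I_C^2(2a)\to0,\\
0\to\OO_X(-2a)\to E_{-a}\to I_C\to0.
\end{gathered}
\end{equation}
Suppose $a<-4k$. Then $2a+t<0$, so $G'\subset E_{-a}$, and \eqref{comes} gives $u^5\eta=0$. By Lemma \ref{approx}(1), $u^8\in J_{8k}$. By (b), $C_{\rm red}$ lies in $\{u_1=u_2=u_3=0\}$, contrary to Lemma \ref{general}(3). So $a\geq-4k$.

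It follows that $c_1(G')\leq8k$. For $a<0$ this comes from \eqref{filt}. For $a\geq0$ the bundle $E$ is slope semistable, hence so is $G$, and $c_1(G')\leq0$. Let $\rho$ be the rank of $G'$, and note that $c_1(G')\leq0$ if $\rho=3$. Then $\det(G'(t))=\OO_X(m)$ with
\[
m\leq\max\{3t,\,2t+8k\}=16k+4.
\]

The wedge product of $\rho$ sections of $G'(t)$ is a form $g$ of degree $m$. (Take $g=1$ if $\rho=0$.) By Cramer's rule, multiplication by $g$ on the torsion-free sheaf $G'$ factors through a sum of line bundles on $X$. So $g$ annihilates $\HH^2_*(G')$. By \eqref{comes} and Lemma \ref{approx}(1), $gu^7\in J$, and this form has degree at most $D$.

The forms $g$ have no common zero where $G'$ is locally free, which is the complement of a set of dimension at most one. The $u_i$ cut out a curve. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Since $J_D\neq0$, we have $2a\leq D$. Put $c=2D-a+2k$. Then
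\begin{equation}\label{bound}
2D+2c=6D-2a+4k\leq150k+24\leq d-3.
\end{equation}
By Lemma \ref{codim} and (a), the linear system $\pr{s_1}{M_{D-a}}$ has no fixed component on $X$. Choose general $s_2,s_3\in M_{D-a}$, and put $g_i=\pr{s_1}{s_i}\in S_D$. Then $\Sigma=\{g_2=g_3=0\}\subset\PP$ is a surface that meets $X$ in a curve.

\smallskip\noindent\emph{Step 1: a reflexive sheaf on $\PP$.}
For $s\in M_t$ with $t\leq c$, put $\tilde s=\pr{s}{\cdot}\in M_c^*\otimes S_{t+c}$. Let $F_c\subset M_c^*\otimes\OO(2c)$ be the saturation of the subsheaf generated by $\tilde s_1$ and $\tilde s_2$. It is reflexive of rank two, so it is locally free outside a set of dimension at most one. Put $F_t=F_c(t-c)$ and $F=F_{e/2}$. The identity
\[
g_2\,\tilde s=\pr{s}{s_2}\,\tilde s_1+\pr{s_1}{s}\,\tilde s_2
\]
holds on $X$ and has degree at most $D+2c<d$. So it holds on $\PP$, and $\tilde s\in\HH^0(F_t)$.

Consider the skew map $M_c\otimes\OO\to M_c^*\otimes\OO(2c)$ with entries $\pr{w}{w'}$, and let $B\subset\Sigma$ be the set where all entries vanish. The map factors through $F_c$. Outside $B$ it therefore has constant rank two and image $F_c$, and it induces a non-degenerate skew form on $F_c$. On $X\setminus B$ its image is $E_c$. Thus
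\begin{equation}\label{agree}
F|_{X\setminus B}\cong E|_{X\setminus B},
\end{equation}
compatibly with the skew forms and with $\tilde s\mapsto s$. As $B$ has codimension at least two, the form extends to an isomorphism $\det F_t\cong\OO(2t)$. We have $\pr{\tilde s_1}{\tilde s_i}=g_i$, so $\tilde s_1,\tilde s_2,\tilde s_3$ generate $F$ outside $\Sigma$.

\smallskip\noindent\emph{Step 2: $B\cap X$ is finite.}
Let $p\notin X$ be a point at which $F$ is locally free and some $u=u_i$ is non-zero. We show that $p\notin B$. A general plane $\Pi$ through $p$ misses $\Sigma\cap X$ and the singular set of $F$. In particular $\Pi\cap\Sigma$ is finite. The three sections therefore generate a subsheaf $F'$ of finite colength in the bundle $F_{2D-a}|_\Pi$. Comparing first Chern classes gives
\[
0\to\OO_\Pi\to\OO_\Pi(2D-2a)\oplus\OO_\Pi(D)^2\to F'\to0.
\]
So $F'$ is $0$-regular, and hence so is $F_{2D-a}|_\Pi$. Choose sections $\sigma,\sigma'$ of the latter with $\pr{\sigma}{\sigma'}(p)\neq0$.

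By \eqref{agree}, they restrict to sections of $E_{2D-a}$ on the plane curve $Y=\Pi\cap X$. The Koszul resolution of $I_Y$ shows that $u^2$ annihilates $\HH^1_*(E\otimes I_Y)$. So $u^2\sigma|_Y$ and $u^2\sigma'|_Y$ lift to sections $w,w'\in M_c$. The forms $\pr{w}{w'}$ and $u^4\pr{\sigma}{\sigma'}$ agree on $Y$ and have degree $2c<d$, so they agree on $\Pi$. Thus $p\notin B$.

As $B\cap X\subset\Sigma\cap X$, we conclude that $\dim B\leq1$. Then $g_2$, $g_3$ and a general linear combination of the $\pr{w}{w'}$ cut out a complete intersection curve of type $(D,D,2c)$ containing $B$. By \eqref{bound} and Lemma \ref{general}(3), $B\cap X$ is finite.

\smallskip\noindent\emph{Step 3: $F$ is locally free along $X$.}
This is the usual local Lefschetz argument. Let $p\in B\cap X$, and let $Q$ be the stalk of $F$ at $p$. By \eqref{agree} and Step 2, $Q/fQ$ agrees with a free module on the punctured spectrum of $\OO_{X,p}$. Hence the local cohomology $\HH^2_p(Q/fQ)$ vanishes, and $f$ acts surjectively on $\HH^2_p(Q)$.

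This last module is dual to $\Ext^2(Q,\OO_p)$. It has finite length, because the reflexive module $Q$ has projective dimension at most one at primes of height at most three. By Nakayama's lemma it is zero, so $Q$ has depth at least three. Then $Q/fQ$ has depth at least two, so it equals the free module above. Thus $Q$ is free. It follows that $F|_X\cong E$, and that $F$ has only finitely many singular points, none on $X$.

\smallskip\noindent\emph{Step 4: $F$ is locally free.}
Suppose that $p$ is a singular point. If $F$ had projective dimension one at $p$, its singular set would locally be the degeneracy locus of a $q\times(q+2)$ matrix. Such a locus has codimension at most three, which is impossible. So $\sExt^2(F,\OO)$ is non-zero at $p$.

The graded dual of $\HH^2_*(F)$ is the finitely generated module
\[
\Delta=\Ext^2_S(\HH^0_*(F),S(-5)),
\]
and $p$ lies in its support. So, up to a shift, $\Delta$ has $S/I_p=\Bbbk[x]$ as a quotient. As $f(p)\neq0$, the module $\Delta/f\Delta$ has $\Bbbk[x]/(x^d)$ as a quotient. But the exact sequence
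\[
\HH^1_*(E)\to\HH^2_*(F)(-d)\xrightarrow{\ f\ }\HH^2_*(F)
\]
embeds $\Delta/f\Delta$ in the dual of $\HH^1_*(E)$. This contradicts $\mm^{d-1}\HH^1_*(E)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{length}]
Suppose that $\HH^1_*(E)$ has length less than $d$. Then it is annihilated by $\mm^{d-1}$. Put $k=\lfloor d/200\rfloor$, so that $\binom{k+2}{2}>d^2/80000\geq d$.

Suppose that all annihilating forms of degree $k$ vanish on some integral curve. Choose linear forms $x,y$ whose ratio is not constant on that curve. Then no non-zero form in $x,y$ of degree at most $k$ annihilates $\HH^1_*(E)$. So $x$ and $y$ generate an algebra of operators of dimension at least $\binom{k+2}{2}$. This contradicts Gerstenhaber's theorem \cite{Ger} that two commuting $n\times n$ matrices generate an algebra of dimension at most $n$.

The annihilating forms of degree $k$ therefore have finitely many common zeros, and Theorem \ref{extension} shows that $E$ extends. The value $d$ is attained in Example \ref{null}.
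\end{proof}

\section{Examples}\label{examples}

\begin{ex}\label{null}
Let $\pi:X\to\PP^3$ be the projection from a point outside $X$, and let $E$ be the pull-back of a null-correlation bundle. Since $\pi_*\OO_X=\bigoplus_{i=0}^{d-1}\OO_{\PP^3}(-i)$, the module $\HH^1_*(E)$ has length $d$. It is annihilated by $\mm^d$ and by four independent linear forms. An extension of $E$ to a bundle on $\PP^4$ would have $c_1=0$ and $c_2=1$. This violates Schwarzenberger's condition $c_2(c_2+1)\equiv0\pmod{12}$. So $\mm^{d-1}$ cannot be replaced by $\mm^d$ in Theorem \ref{extension}.
\end{ex}

\begin{ex}
Let $F$ be the Horrocks-Mumford bundle \cite{HM}, with $c_1=-1$. The groups $\HH^1(F(j))$, $\HH^2(F(j))$ and $\HH^3(F(j))$ are non-zero exactly for $0\leq j\leq3$, for $j=-2$ and for $-7\leq j\leq-4$ respectively. Hence $E=F|_X$ is not split, although
\[
\HH^1(E(-2))=\HH^2(E(-3))=0.
\]
For $d\geq7$ we also have $\HH^1(E(-1))=\HH^2(E(-1))=0$. So the condition $\HH^1(E)=0$ in the Main Theorem can be neither dropped nor replaced by $\HH^1(E(-1))=0$.
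\end{ex}

\end{document}
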